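\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{clm}{Claim}
\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{\!\upharpoonright\!}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Add}{Add}

\title{Power $\Sigma_1$ in Card via the continuum function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schlutzenberg obtained from $M_2^\#$ an inner model with two Woodin cardinals whose power set operation is $\Sigma_1$-definable from the class $\Card$ of cardinals. We give a short proof of his theorem by Easton forcing. The proof works for any finite number of Woodin cardinals, and so also answers one of his questions.
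\end{abstract}

Let $\Card$ be the class of cardinals. Following \cite{Sch}, call a relation $R$ \emph{$\Sigma_1^{\Card}$} if some parameter-free $\Sigma_1$ formula $\varphi$ in the language $\{\in\}$ satisfies
\[ R(\vec x)\iff\exists\alpha\in\OR\ \varphi(\vec x,\Card\cap\alpha) \]
for all $\vec x$. The statement \emph{power is $\Sigma_1^{\Card}$} asserts this of the relation $y=\pow(x)$. V\"a\"an\"anen and Welch \cite{VW} proved that the statement holds in extender models having no inner model with a Woodin cardinal, and asked which stronger large cardinals are compatible with it. Schlutzenberg \cite{Sch} noted that it holds in $M_1$, and then reached two Woodin cardinals. The purpose of this note is to give a simpler proof of the latter result.

\begin{tm}[Schlutzenberg]\label{tm:main}
If $M_2^\#$ exists and is $(0,\om_1+1)$-iterable, then some proper class transitive inner model of $\ZFC$ has two Woodin cardinals and satisfies ``power is $\Sigma_1^{\Card}$''.
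\end{tm}

\begin{rem}
The model in \cite{Sch} is a premouse, chosen to minimize a tuple of ordinals. Its extender sequence is identified through comparison arguments and certificates of iterability built from the Martin--Solovay tree. We need none of this machinery. On the other hand, our model fails $\GCH$, so it is not a premouse.

The ingredients used in its place are old. Coding a set into the continuum function, and arranging that the generic sets used for the coding are themselves coded, are ideas of McAloon \cite{McA}. Forcing was applied to the H\"artig quantifier, the model-theoretic counterpart of $\Card$, by V\"a\"an\"anen (see \cite{Vaa}). In particular, ``power is $\Sigma_1^{\Card}$'' has long been known to be consistent with the failure of $\GCH$; see the introduction to \cite{VW}. Our last step, which passes from a definition of one set to a definition of the power set operation, is the same as in \cite{Sch}.
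\end{rem}

\begin{rem}\label{rem:facts}
We will use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item\label{f:M2}
Under the hypothesis of Theorem \ref{tm:main}, there are an inner model $M\models\ZFC+\GCH$ and a countable ordinal $\kappa$ such that, in $M$, $\kappa$ is inaccessible and there are two Woodin cardinals below $\kappa$.

Namely, $M$ is the model $M_2$ left behind when the top extender of the countable mouse $M_2^\#$ is iterated through the ordinals, and $\kappa$ is the critical point of that extender; see \cite{Ste} and \cite[\S1.3]{MSW}. This is our only use of inner model theory.

\item\label{f:cond}
Suppose $V=L[B]$, where $B\sub\lambda$ and $\lambda$ is an infinite ordinal. Then $\her_\theta=L_\theta[B]$ for every cardinal $\theta>\lambda$. In particular, $2^\mu=\mu^+$ for every cardinal $\mu\geq|\lambda|$.

This is G\"odel's condensation argument. Given $z\in\her_\theta$, take an elementary substructure of a sufficiently high limit level $(L_\eta[B],\in,B)$ which has size $<\theta$ and includes $\lambda$ and the transitive closure of $\{z\}$. It collapses to some $L_\beta[B]$ with $\beta<\theta$, and the collapse fixes $z$. The other inclusion holds since $|L_\beta[B]|<\theta$ for $\beta<\theta$.

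\item\label{f:Easton}
Assume $\GCH$. For a set $S$ of ordinals, let $\PP_S$ be the Easton support product of the Cohen forcings $\Add(\aleph_{\xi+1},\aleph_{\xi+3})$ for $\xi\in S$. Then $\PP_S$ preserves cardinals, and it forces $2^{\aleph_{\xi+1}}=\aleph_{\xi+2}$ for every ordinal $\xi\notin S$.

This is an instance of Easton's theorem \cite{Eas}; see \cite[Chapter VIII, \S4]{Kun}. To check the value, let $\xi\notin S$ and $\mu=\aleph_{\xi+1}$. The factor $\PP_{S\setminus\xi}$ is ${\leq}\mu$-closed. The factor $\PP_{S\cap\xi}$ is $\mu^+$-cc, and has size at most $\mu^+$, because $\aleph_{\eta+3}\leq\mu^+$ for $\eta<\xi$. By Easton's lemma, every subset of $\mu$ in the extension has a nice $\PP_{S\cap\xi}$-name, and there are at most $(\mu^+)^\mu=\mu^+$ of these.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{tm:main}]
The point is that a \emph{failure} of $\GCH$ is a $\Sigma_1^{\Card}$ fact. To verify that $2^\mu\geq\mu^{++}$, it is enough to exhibit $\mu^{++}$ distinct subsets of $\mu$; one need not know all of $\pow(\mu)$. So if failures of $\GCH$ record both the members and the non-members of a set $B$ of ordinals, and we can recognize where the record begins and ends, then $\{B\}$ is $\Sigma_1^{\Card}$. If also $V=L[B]$, then power is $\Sigma_1^{\Card}$, by \ref{f:cond}. To get such a $B$, we will violate $\GCH$ at every successor cardinal in an interval above the Woodin cardinals, and then put into $B$ just those generic sets which are needed to record $B$ itself.

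We first fix the coding. Write $2\alpha$ for the ordinal product $2\cdot\alpha$, and call $\{2\alpha,2\alpha+1\}$ the \emph{$\alpha$th pair}. These pairs partition the ordinals. Also $\alpha\leq2\alpha$, with equality when $\alpha$ is a limit. For ordinals $d<l$ and a subset $Y$ of the open interval $(d,l)$, let
\[ \code(d,l,Y)=\{2d,2d+1\}\cup\{2\alpha\mid\alpha\in Y\}\cup\{2\alpha+1\mid\alpha\in(d,l)\setminus Y\}. \]
Thus the code includes the $d$th pair, which marks its beginning. It contains exactly one member of the $\alpha$th pair when $d<\alpha<l$, and it meets no other pair.

Next we choose the ground model. Let $M,\kappa$ be as in \ref{f:M2}. In $M$, take $\delta=\beth_\delta<\kappa$ above the two Woodin cardinals, and a relation on $\delta$ isomorphic to $(V_\delta^M,\in)$. Using G\"odel pairing and a translation, regard this relation as a set $A\sub(\delta,\delta+\delta)$. Let
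\[ N=L[A]. \]
Then $V_\delta^M\sub N\sub M$, so $V_\delta^N=V_\delta^M$, and $\kappa$ is inaccessible in $N$. Moreover $N\models\GCH$: below $\delta$ this is inherited from $M$, and from $\delta$ on it follows from \ref{f:cond}. From now on, alephs are those of $N$. Let $\lambda$ be the least ordinal above $\delta$ with $\aleph_\lambda=\lambda$. Then $\lambda<\kappa$.

Let $\PP$ be the forcing $\PP_{[\delta,\lambda)}$ of $N$. All subsets of $\PP$ in $N$ belong to $V_\kappa^N$, which is countable in $V$. So in $V$ we can fix a filter $G\sub\PP$ which is generic over $N$. By \ref{f:Easton}, $N$ and $N[G]$ have the same cardinals. They also have the same $V_\delta$, since in $N$, $\PP$ is ${\leq}\delta$-closed and $|V_\delta|=\delta$.

For $\xi\in[\delta,\lambda)$, let
\[ I_\xi=[\aleph_{\xi+2},\aleph_{\xi+3}). \]
These intervals are pairwise disjoint subsets of $(\delta+\delta,\lambda)$, and $\xi<\min I_\xi$. The $\xi$th coordinate of $G$ gives a sequence of $\aleph_{\xi+3}$ distinct subsets of $\aleph_{\xi+1}$. Using bijections $\aleph_{\xi+3}\times\aleph_{\xi+1}\to I_\xi$, chosen in $N$ for all $\xi$ at once, regard this sequence as a set $G_\xi\sub I_\xi$.

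\begin{clm}\label{clm:rec}
Let $\vec Z=\langle Z_\xi\mid\delta\leq\xi<\lambda\rangle$, where $Z_\xi\sub I_\xi$. Then there is a unique $B\sub(\delta,\lambda)$ such that
\begin{equation}\label{eq:B}
B=A\cup\bigcup\{Z_\xi\mid\xi\in\code(\delta,\lambda,B)\}.\tag{$*$}
\end{equation}
This $B$ belongs to every inner model of $\ZFC$ which contains $A$ and $\vec Z$.
\end{clm}
\begin{proof}
Note that $\code(\delta,\lambda,B)\sub[\delta,\lambda)$, as $\delta$ and $\lambda$ are limit ordinals. Whether $\xi\in\code(\delta,\lambda,B)$ depends only on $B\cap(\xi+1)$, and $\alpha\in Z_\xi$ implies $\xi<\alpha$. Hence whether $\alpha$ belongs to the right side of \eqref{eq:B} depends only on $B\cap\alpha$. So \eqref{eq:B} defines $B$ by recursion on $\alpha<\lambda$, and the recursion is absolute to inner models containing $A$ and $\vec Z$.
\end{proof}

Let $B$ be given by Claim \ref{clm:rec} with $Z_\xi=G_\xi$ for all $\xi$, and set
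\[ X=\code(\delta,\lambda,B),\qquad W=L[B]. \]
We will show that $W$ is the desired model. Since $A=B\cap(\delta+\delta)$ and $B\in N[G]$, we have $N\sub W\sub N[G]$. So $W$ has the same cardinals as $N$, and $V_\delta^W=V_\delta^M$. Whether an ordinal $\gamma$ is a Woodin cardinal depends only on $V_{\gamma+1}$, so $W$ has two Woodin cardinals.

\begin{clm}\label{clm:pattern}
For every ordinal $\xi$, we have $\xi\in X$ iff $W\models2^{\aleph_{\xi+1}}\geq\aleph_{\xi+3}$.
\end{clm}
\begin{proof}
If $\xi\in X$, then $G_\xi=B\cap I_\xi\in W$. Since $N\sub W$, we can read off from $G_\xi$, inside $W$, a sequence of $\aleph_{\xi+3}$ distinct subsets of $\aleph_{\xi+1}$.

Suppose $\xi\notin X$, and let $S=[\delta,\lambda)\setminus\{\xi\}$. Then $S\in N$, and the restriction $G\rest S$ is $\PP_S$-generic over $N$. For $\eta\in[\delta,\lambda)$, let $Z_\eta=G_\eta$ if $\eta\in S$, and $Z_\eta=\emptyset$ otherwise. Then $\vec Z\in N[G\rest S]$. Because $X\sub S$, our set $B$ also satisfies \eqref{eq:B} for this $\vec Z$. So Claim \ref{clm:rec} gives $B\in N[G\rest S]$, and hence $W\sub N[G\rest S]$. By \ref{f:Easton}, $N[G\rest S]$ contains no sequence of $\aleph_{\xi+3}$ distinct subsets of $\aleph_{\xi+1}$. Therefore neither does $W$.
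\end{proof}

For the rest of the proof we work in $W$.

\begin{clm}\label{clm:def}
$\{B\}$ is $\Sigma_1^{\Card}$.
\end{clm}
\begin{proof}
Let $\psi(Y,C)$ say that there are ordinals $d<l$ and a function $e$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $e$ is the increasing enumeration of the infinite ordinals in $C$,
\item $l\in\mathrm{dom}(e)$, $e(l)=l$ and $Y\sub(d,l)$, and
\item\label{i:inj} for each $\xi\in\code(d,l,Y)$, there is an injective function with domain $e(\xi+3)$ all of whose values are subsets of $e(\xi+1)$.
\end{enumerate}
By Collection, the injections in \ref{i:inj} can be taken from a single set, so $\psi$ can be written as a parameter-free $\Sigma_1$ formula. When $C=\Card\cap\alpha$, the function $e$ is an initial segment of $\xi\mapsto\aleph_\xi$. So by Claim \ref{clm:pattern}, $\psi(B,\Card\cap\alpha)$ holds for all $\alpha>\lambda$, with $d=\delta$ and $l=\lambda$.

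Conversely, suppose that $d,l,e$ witness $\psi(Y,\Card\cap\alpha)$. By Claim \ref{clm:pattern},
\[ \code(d,l,Y)\sub X=\code(\delta,\lambda,B). \]
The only pair included in $X$ is the $\delta$th, so $d=\delta$. Then $l=\aleph_l>\delta$, so $l\geq\lambda$. Since $X$ does not meet the $\lambda$th pair, $l=\lambda$. Finally, for $\beta\in(\delta,\lambda)$, each of the two codes contains exactly one member of the $\beta$th pair. By the inclusion it is the same member, so $\beta\in Y$ iff $\beta\in B$. Thus $Y=B$.
\end{proof}

Now let $\varphi(x,y,C)$ say that there are a set $Y$ and infinite ordinals $\nu<\theta$ such that
\[ \psi(Y,C),\quad Y\sub\nu,\quad\theta\in C,\quad x\in L_\theta[Y],\quad y=\{z\in L_\theta[Y]\mid z\sub x\}. \]
This is $\Sigma_1$, since the function $(\theta,Y)\mapsto L_\theta[Y]$ is. If $\varphi(x,y,\Card\cap\alpha)$ holds, then $Y=B$ by Claim \ref{clm:def}, so $L_\theta[Y]=\her_\theta$ by \ref{f:cond}. Every subset of $x$ is then in $L_\theta[Y]$, so $y=\pow(x)$. Conversely, given $x$, take a cardinal $\theta>\lambda$ with $x\in\her_\theta$. Then $B,\lambda,\theta$ witness $\varphi(x,\pow(x),\Card\cap(\theta+1))$. So power is $\Sigma_1^{\Card}$ in $W$.
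\end{proof}

\begin{rem}
The number of Woodin cardinals played no role. If $1\leq n<\om$ and $M_n^\#$ exists and is $(0,\om_1+1)$-iterable, then the same proof, with $M=M_n$, gives an inner model with $n$ Woodin cardinals in which power is $\Sigma_1^{\Card}$. For $n=3$ this model has a measurable cardinal above two Woodin cardinals, since the third Woodin cardinal is a limit of measurables. This answers positively the second of the two questions at the end of \cite{Sch}.
\end{rem}

Our argument says nothing about the first of those questions, which concerns $M_2$ itself. Also, our models are constructible from a set, so they have no supercompact cardinals. The construction as given therefore does not reach the following problem, recorded in \cite{VW}.

\begin{ques}
Can power be $\Sigma_1^{\Card}$ in a model of $\ZFC$ with a supercompact cardinal?
\end{ques}

\end{document}
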